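# Variation of GIT Quotients across an Arbitrary Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reductive group acting on a nonsingular projective variety has finitely many GIT quotients, and two neighbouring quotients map birationally to the quotient on the wall between them. Dolgachev and Hu determined the fibres of these maps when the stabilizers on the wall are one-dimensional. For other walls their description fails. What relation between the two sides survives? We prove a variation theorem with no condition on the wall. Cross the wall in the direction of the canonical class. If the action is free on the initial side, the direct image of the constant sheaf from the new quotient is a direct summand of the one from the old quotient. Hence no Hodge number of the quotient, no Betti number of a fibre and no fibre dimension increases. For arbitrary finite stabilizers, the orbifold Hodge numbers are semicontinuous on half-open intervals of a length depending only on the group.

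**Table of contents**

- §0. Introduction
- §1. Wall data and equivariant direct images
  - 1.1. Wall data
  - 1.2. Hodge modules
  - 1.3. Fixed loci and the maximal torus
- §2. A complex on a periodic arrangement
  - 2.1. Faces
  - 2.2. The complex
  - 2.3. Local complexes
- §3. Variation of quotients
  - 3.1. The exact sequence of a wall
  - 3.2. Non-zero-divisors
  - 3.3. The variation theorem
  - 3.4. Examples and remarks

## §0. Introduction

**0.1** *Motivation.* Let a connected reductive group $G$ act on a nonsingular complex projective variety $X$. By [DH], [Th] and [Re], the $G$-ample cone in $NS^G(X)_{\mathbf R}$ is divided into finitely many polyhedral cells on which the semistable set is constant. The chambers are the cells where semistable points are stable. Two chambers $C^\pm$ separated by a cell $F$ give morphisms
$$X^+=X^s(C^+)/G\ \xrightarrow{\ f^+\ }\ S=X^{ss}(F)/\!/G\ \xleftarrow{\ f^-\ }\ X^s(C^-)/G=X^- ,$$
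which are isomorphisms away from $\Sigma_0=S\setminus X^s(F)/G$.

The Variation Theorem of Dolgachev and Hu [DH, 0.2.5] assumes that all walls are proper and that the given wall is *truly faithful*, so that closed strictly semistable orbits have stabilizer $\mathbf C^*$. The fibres of $f^\pm$ over a component $\Sigma'$ of $\Sigma_0$ are then weighted projective spaces, and their dimensions satisfy $d_++d_-+1=\operatorname{codim}\Sigma'$. For free actions this orders the two sides. The canonical class decides which fibre is larger, and the cohomology of one quotient is contained in that of the other.

On a general wall the stabilizers may be nonabelian and of any rank, and both conclusions of [DH] fail (Example 3.4.1). Luna's slice theorem presents each fibre as a quotient of a null cone, but it does not compare the two fibres. This leaves two questions.

(i) How are the fibres of $f^+$ and $f^-$ related for an arbitrary wall?

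(ii) How does orbifold cohomology change across an arbitrary wall? This is part of Problem 3.9 in [Hu].

We show that the ordering of the two sides persists.

**0.2** *Main results.*

**0.2.1 Definition.** Two chambers are *adjacent* along a cell $F$ if $F$ is open in a rational hyperplane $\Pi$ of $NS^G(X)_{\mathbf R}$ and, near a rational point $l_0\in F$, they fill the two sides of $\Pi$. We label them so that $K_X$, with its natural linearization, either lies in $\Pi$ or points from $C^+$ to $C^-$.

0.2.2 Let $\mathcal X^\pm=[X^s(C^\pm)/G]$. A *sector* $\nu$ of $\mathcal X^\pm$ is a connected component of its inertia stack. It has a coarse space $f_\nu:Y_\nu\to S$, an inverse sector $\nu^{-1}$, and an *age*. The age is $\sum t_i$, where $e^{2\pi i t_i}$, $0\le t_i<1$, are the eigenvalues of the automorphism on the tangent space of $\mathcal X^\pm$. The orbifold Hodge numbers are
$$h^{p,q}_{\rm orb}=\sum_\nu h^{p-\operatorname{age}\nu,\,q-\operatorname{age}\nu}(Y_\nu).$$

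We work in the derived category of mixed Hodge modules on $S$ and write $\langle m\rangle$ for $[-2m](-m)$. For $a\in\mathbf R$ put
$$E_a^\pm=\bigoplus_{\nu\text{ sector of }\mathcal X^\pm}Rf_{\nu*}\mathbf Q_{Y_\nu}\big\langle\lceil\operatorname{age}\nu-a\rceil\big\rangle .$$
For a free action, $E_0^\pm=Rf^\pm_*\mathbf Q$.

**0.2.3 Definition.** Let $U=X^{ss}(F)$. A homogeneous polynomial of degree $d$ in the Chern classes of $G$-vector bundles on $U$ restricts to a polynomial function on the Lie algebra of any torus fixing a point of $U$. An integer $d\ge1$ is *admissible* if, for every such torus and point, these functions have no common zero except the origin.

The least common multiple of the fundamental degrees of $G$ is always admissible, as the classes from $H^*(BG,\mathbf Q)$ show. The value $d=1$ is admissible for tori, for the varieties $X'\times G/B$, and for truly faithful walls.

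**0.2.4 Variation Theorem.** *Let $C^\pm$ be any adjacent chambers, and let $a\in\mathbf R$.*

*(i) For every admissible $d$ there is a pure complex $R$, supported on $\Sigma_0$, such that*
$$\bigoplus_{j=0}^{d-1}E_a^+\langle j\rangle\ \cong\ \bigoplus_{j=0}^{d-1}E_a^-\langle j\rangle\ \oplus\ R .$$

*(ii) The same holds with $d=1$, whatever the stabilizers on the wall, if $|\operatorname{age}\nu-\operatorname{age}\nu^{-1}|\le1$ for all sectors of $\mathcal X^+$ whose image meets $\Sigma_0$. In particular it holds with $d=1$ if $G$ acts freely on $X^s(C^+)$.*

*(iii) If $K_X\in\Pi$, then $E_a^+\cong E_a^-$.*

Neither faithfulness of the wall nor properness of the other walls is assumed. Taking cohomology and taking stalks gives the following two statements.

**0.2.5 Corollary.** *With $d$ as in (i) or (ii), for all $a\in\mathbf R$ and $k\in\mathbf Z$,*
$$\sum_{a<p\le a+d}h^{p,p+k}_{\rm orb}(\mathcal X^-)\ \le\ \sum_{a<p\le a+d}h^{p,p+k}_{\rm orb}(\mathcal X^+).$$
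*If $G$ acts freely on $X^s(C^+)$, each $H^i(X^-,\mathbf Q)$ is isomorphic to a Hodge substructure of $H^i(X^+,\mathbf Q)$.*

**0.2.6 Corollary.** *Let $X^\pm_y$ be the fibres over $y\in S$, and suppose that $G$ acts freely on the points of $X^s(C^+)$ over $y$. Put $e_i=b_i(X_y^+)-b_i(X_y^-)$.*

*(i) We have $e_i\ge0$ for all $i$. In particular $\dim X_y^-\le\dim X_y^+$.*

*(ii) If $y$ is a general point of an irreducible component of $\Sigma_0$ of codimension $c$, then $e_i=e_{2c-i}$.*

For projective spaces of dimensions $d_+>d_-$, part (ii) is the formula $d_++d_-+1=c$. Intervals of length less than one cannot be used in 0.2.5. We do not prove that length one always suffices for orbifolds; see Remark 3.4.3.

**0.3** *The method.* On a general wall the unstable strata of the two sides do not correspond to each other. We use instead the fixed loci of all elements of the compact maximal torus. Their equivariant cohomology forms a chain complex on a periodic hyperplane arrangement, and the canonical class gives a height function on this arrangement. Grouping faces by their highest points produces the sectors of $\mathcal X^+$. Grouping them by their lowest points produces the sectors of $\mathcal X^-$. The difference is resolved by the faces crossing one level, and positivity is read from this resolution.

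**0.4** *Earlier work.* Kirwan [Ki] computes the Betti numbers of each quotient by a recursion, which does not display the sign of the difference. For elementary or balanced wall crossings there are semiorthogonal decompositions [BFK], [HL]. For simple walls, which give standard flips, Gu, Yu and Yu [GYY] decompose both cohomology and quantum cohomology.

The closest positivity results known to us concern special actions. In the toric case they are Stanley's monotonicity theorem, in the orbifold form of Stapledon [Sp], and the drop of the total orbifold Betti number along a minimal model program [GW]. For quivers there is the positivity of quantum wall-crossing [DM]. In case (iii), equality of the global orbifold Hodge numbers is a case of Yasuda's theorem [Ya]. The form of 0.2.5 is modelled on Steenbrink's semicontinuity of the singularity spectrum [St].

Several tools are borrowed. Our differentials are Hall induction maps in the sense of [KS], summing over fixed loci appears in [GHK], and the complex imitates the cellular resolutions of [BS]. The passage from the torus to the group by anti-invariants is due to Ellingsrud and Strømme [ES]. The purity statement in 1.3.2 for good quotients is a case of a theorem of Kinjo [Kj].

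## §1. Wall data and equivariant direct images

**1.1** *Wall data.*

1.1.1 Let $M$ be a $G$-line bundle, $\lambda$ a one-parameter subgroup, and $x$ a point for which $x_0=\lim_{t\to0}\lambda(t)x$ exists. Write $w^M(x,\lambda)$ for the weight of $\lambda$ on $M_{x_0}$. For ample $M$ on $X$, semistability of $x$ means $w^M(x,\lambda)\ge0$ for all $\lambda$.

**1.1.2 Definition.** A *wall datum* consists of a nonsingular irreducible $G$-variety $U$, a good quotient $\pi:U\to S$ with $S$ quasi-projective, and a $G$-line bundle $M$, such that all stabilizers are finite on both sets
$$U^\pm=\{x:\ \pm w^M(x,\lambda)\ge0\text{ whenever the limit exists in }U\}.$$
It is *canonical* if $M=\det TU$. It is *crepant* if $w^{\det TU}(x,\lambda)=0$ whenever $\lambda$ fixes $x$.

By the numerical criterion over affine bases [Kg], $U^\pm$ is the semistable set of $M^{\pm1}$ relative to $S$. So $U^\pm/G$ is projective over $S$. Sectors, the complexes $E_a^\pm$ and admissible integers are defined as in 0.2, with $\mathcal X^\pm=[U^\pm/G]$. We put $n=\dim U-\dim G$.

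**1.1.3 Lemma.** *In the situation of 0.2.1 let $U=X^{ss}(F)$. Take $M=K_X^{-1}$ if $K_X\notin\Pi$, and otherwise take any $M$ pointing towards $C^+$. Then $U^\pm=X^s(C^\pm)$. The resulting wall datum is canonical in the first case and crepant in the second.*

*Proof.* Suppose $\lambda$ fixes $x\in U$. The criterion applied to $\lambda^{\pm1}$ gives $w^l(x,\lambda)=0$ for $l\in F$, hence for $l\in\Pi$. This proves the assertion about crepancy.

For $x\in U$, the limit under $\lambda$ lies in $U$ exactly when $w^{l_0}(x,\lambda)=0$. One direction was just shown. Conversely, if the weight is zero, an invariant section that is nonzero at $x$ is nonzero at the limit. Since $X^s(C^\pm)\subset U$ by continuity, we get $X^s(C^\pm)\subset U^\pm$.

Fix an equivariant projective embedding and a maximal torus. The differences of the weights cut out a finite fan, and all the functions $w^l(x,\cdot)$ are linear on its cones. So semistability need only be tested on the conjugates of finitely many $\lambda$. On these the pair $(w^{l_0},w^M)$ takes finitely many values. Hence every point of $U^\pm$ is semistable for $l_0\pm\epsilon M$ when $\epsilon>0$ is small. ∎

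1.1.4 Everything in 1.1.2 depends only on the stack $[U/G]$ and on $M$. For $\det TU$ this holds because the adjoint representation has trivial determinant.

Let $P$ be the complement of the zero section of $M$, with $G\times\mathbf C^*$ acting by $(g,z)v=z^{-1}gv$. Embed $G$ in $GL_r$ and replace $U$ by $GL_r\times_GP$. The stack does not change. **From now on we therefore assume that $G=GL_r\times\mathbf C^*$ and that $M$ is given by the second projection $\chi$.**

Let $T$ be the diagonal torus, $W$ the Weyl group, $\varepsilon$ its sign character, and $N$ the number of positive roots.

1.1.5 Cover $S$ by finitely many affine open sets, and embed their preimages $T$-equivariantly as closed subvarieties of representations of $T$. We call these *charts*. Fix a finite $W$-stable set $\Psi$ of nonzero characters containing the nonzero weights of the charts, the roots, and a basis of the character lattice.

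Let $Y\subset U$ be nonsingular, closed and $T$-stable, and let $\lambda$ be a one-parameter subgroup of $T$. The set $Y^{\lambda,+}$ of points having a limit is closed, since in each chart it is cut out by the coordinates of negative weight. By [BB] it is nonsingular and is an affine space bundle over $Y^\lambda$.

**1.2** *Hodge modules.*

1.2.1 Write $H^k$ for the cohomology objects of a complex of mixed Hodge modules; they correspond to perverse cohomology. We use the following results of Saito ([Sa1], [Sa2, §4.5–4.6]).

(a) Pure modules of a given weight form a semisimple category. A pure complex is the sum of its shifted cohomology objects.

(b) $Rf_*$ preserves "weights $\ge0$", and duality exchanges this condition with "weights $\le0$". A complex has weights $\le0$ if and only if the $j$-th cohomology of each stalk has weights $\le j$.

(c) The relative hard Lefschetz theorem holds for projective morphisms.

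(d) The ordinary t-structure on constructible complexes lifts to Hodge modules.

A graded module $\mathcal A=(\mathcal A^k)$ on $S$ is called *pure* if each $\mathcal A^k$ is pure of weight $k$. We write $[\mathcal A]$ for the sequence of its classes in the Grothendieck groups, and put $\mathbb L[\mathcal A]=[\mathcal A\langle1\rangle]$. A sequence is $\ge0$ if all multiplicities of simple objects in it are nonnegative. This condition is Zariski local on $S$.

1.2.2 Let $A$ be a subtorus or a Levi subgroup of $G$, or a Borel subgroup of such a Levi subgroup. Let $Y$ be a nonsingular $A$-variety with an invariant map $\pi$ to $S$. Put
$$\mathcal H^k_A(Y)=H^k(R\pi_*\mathbf Q_{Y\times_A\mathbb E}).$$
Here $\mathbb E$ is an open subset of a representation, with free action and with complement of large codimension compared with $k$. The result is independent of $\mathbb E$ and vanishes for $k<0$. Each argument below involves a bounded range of degrees, so we suppress $\mathbb E$.

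These objects have the usual pullbacks, Gysin maps, homotopy invariance and action of Chern classes. Identities between such maps can be checked on the underlying perverse sheaves. If $T=T_1\times T'$ and $T_1$ acts trivially, then
$$\mathcal H_T(Y)=\mathcal H_{T'}(Y)\otimes H^*(BT_1).\tag{1}$$

For a complex $\mathcal F$ on $Y\times_A\mathbb E$ put $\Phi^k(\mathcal F)=H^k(R\pi_*R\mathcal Hom(\mathcal F,\mathbf Q))$. By (b), this has weights $\ge k$ when $\mathcal F$ has weights $\le0$. For an open inclusion $j:O\to Y$ and a nonsingular closed $Z\subset Y$ we have
$$\Phi(j_!\mathbf Q)=\mathcal H_A(O),\qquad\Phi(\mathbf Q_Z)=\mathcal H_A(Z)\langle\operatorname{codim}Z\rangle .$$
The functor $\Phi$ turns restriction maps between the $\mathbf Q_Z$ into Gysin maps.

**1.2.3 Lemma.** *Let $j:O\to Y$ be an invariant open subset, and assume that $\mathcal H_A(Y)$ and $\mathcal H_A(O)$ are pure.*

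*(i) Let $\rho:Y'\to Y$ be proper and equivariant, with $Y'$ nonsingular and image $Y\setminus O$. Then $\mathcal H_A(O)$ is the cokernel of the Gysin map of $\rho$.*

*(ii) Let $0\to j_!\mathbf Q\to\mathcal F_0\to\dots\to\mathcal F_m\to0$ be an exact sequence of sheaves with $\mathcal F_0=\mathbf Q_Y$. Assume that each $\mathcal F_i$ is a sum of sheaves $\mathbf Q_Z$ as above with $\mathcal H_A(Z)$ pure, and that the differentials are linear combinations of restrictions. Then applying $\Phi$ gives an exact sequence.*

*Proof.* (i) This is the relative form of [De, 8.2.8]. Let $Z=Y\setminus O$. Since $\Phi^{k+1}(\mathbf Q_Z)$ has weights $>k$, the map $\mathcal H^k_A(Y)\to\mathcal H^k_A(O)$ is onto. Its kernel is the image of $\Phi^k(\mathbf Q_Z)$.

The stalks of the cone of $\mathbf Q_Z\to R\rho_*\mathbf Q$ are the reduced cohomology groups of nonempty proper varieties, so the cone has weights $\le0$. Hence the cokernel of $\Phi^k(R\rho_*\mathbf Q)\to\Phi^k(\mathbf Q_Z)$ has weights $>k$. The two modules therefore have the same image in $\mathcal H^k_A(Y)$.

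(ii) Let $\mathcal Z_i=\ker(\mathcal F_i\to\mathcal F_{i+1})$. By (d) there are long exact sequences of Hodge modules
$$\cdots\to\Phi^k(\mathcal Z_{i+1})\to\Phi^k(\mathcal F_i)\to\Phi^k(\mathcal Z_i)\to\Phi^{k+1}(\mathcal Z_{i+1})\to\cdots .$$
By descending induction on $i$, the module $\Phi^k(\mathcal Z_i)$ has weights $\ge k$. If $\Phi(\mathcal Z_i)$ is pure, the connecting maps vanish, and then $\Phi(\mathcal Z_{i+1})\subset\Phi(\mathcal F_i)$ is pure too. Since $\Phi(\mathcal Z_0)=\mathcal H_A(O)$ is pure, all connecting maps vanish. ∎

**1.3** *Fixed loci and the maximal torus.* Let $\Gamma\subset T$ be a closed subgroup. Its centralizer $A$ is a product of general linear groups. Let $W_A$ be its Weyl group and $N_A$ its number of positive roots.

Let $Y$ be a connected component of $U^\Gamma$ and put $Y^\pm=Y\cap U^\pm$. Let $Y_T^\pm\subset Y$ be the sets defined as in 1.1.2 using only one-parameter subgroups of $T$. We give the proofs for the sign $+$.

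**1.3.1 Lemma.** *The set $Y^\pm$ is the $\chi^{\pm1}$-semistable set for the action of $A$ on $Y$. The quotient $Y^\pm/A$ has finite quotient singularities and is projective over $S$, and $\chi^{\pm1}$ is relatively ample on it.*

*Proof.* Let $x\in Y\setminus U^+$. Kempf's optimal destabilizing subgroups [Ke] form one conjugacy class in a parabolic subgroup containing $G_x$, and their centralizers are its Levi subgroups. The reductive group $\Gamma\subset G_x$ lies in one of these Levi subgroups. So $x$ is destabilized by a subgroup of $A$. This proves the first assertion.

The second follows because the stabilizers on $Y^+$ are finite and $Y/\!/A\to S$ is finite by Luna's theorem [Lu2]. ∎

**1.3.2 Lemma.** *The modules $\mathcal H_A(Y^\pm)$, $\mathcal H_A(Y)$, $\mathcal H_T(Y)$ and $\mathcal H_T(Y^\pm_T)$ are pure.*

*Proof.* The first is the cohomology of the direct image of $\mathbf Q_{Y^\pm/A}$, so it is pure by 1.3.1.

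For the second we may replace $S$ by $Y/\!/A$. By the slice theorem [Lu1], near a closed orbit $A/H$ the map $[Y/A]\to Y/\!/A$ is étale locally $[V/H]\to V/\!/H$ for a representation $V$. Scaling $V$ shows that the stalk of the direct image restricts isomorphically to $H^*(BH)$, which is pure [De, 9.1.1]. By (b) the direct image has weights both $\le0$ and $\ge0$.

The third follows from the flag bundle formula
$$\mathcal H_T(Y)=\mathcal H_A(Y)\otimes_{H^*(BA)}H^*(BT).\tag{2}$$

For the last we use the argument of [AB] and [Ki]. For $x\in Y$, let $\beta(x)$ be the point nearest to $-\chi$ in the cone spanned by the $\lambda$ under which $x$ has a limit; distances refer to a fixed rational inner product. This gives the Hesselink stratification of $Y$, whose open stratum $\beta=0$ is $Y_T^+$. Each other stratum is the preimage in $Y^{\beta,+}$ of an open subset of $Y^\beta$. It is closed once the strata with larger $|\beta|$ are removed.

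The subgroup $\beta$ acts with nonzero weights on the normal bundle of the stratum. Apply (1) to this subgroup. The Euler class becomes a polynomial in one variable with nonzero constant leading coefficient, so it acts injectively. Thus the Gysin map of each stratum is injective, and $\mathcal H_T(Y)\to\mathcal H_T(Y_T^+)$ is onto. ∎

**1.3.3 Proposition.** *There is an isomorphism*
$$(\mathcal H_T(Y_T^\pm)\otimes\varepsilon)_{W_A}\cong\mathcal H_A(Y^\pm)\langle N_A\rangle,$$
*compatible with the Chern classes of $G$-vector bundles on $U$.*

*Proof.* Let $B\supset T$ be a Borel subgroup of $A$, so that $\mathcal H_T=\mathcal H_B$. In terms of (2), integration over $A/B$ is antisymmetrization followed by division by the product of the positive roots. It induces an isomorphism
$$(\mathcal H_T(Y)\otimes\varepsilon)_{W_A}\cong\mathcal H_A(Y)\langle N_A\rangle .$$

By 1.2.3(i), $\mathcal H_T(Y_T^+)$ is the quotient of $\mathcal H_T(Y)$ by the Gysin images of the sets $Y^{\lambda,+}$ with $\chi(\lambda)<0$. After taking coinvariants it suffices to use dominant $\lambda$. For these, $Y^{\lambda,+}$ is $B$-stable, and integration carries its Gysin image onto that of the proper map $A\times_BY^{\lambda,+}\to Y$. By 1.3.1 the images of these maps cover exactly $Y\setminus Y^+$. A second application of 1.2.3(i) finishes the proof. ∎

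## §2. A complex on a periodic arrangement

In this section the wall datum is canonical or crepant. We fix an irrational number $a$. This loses nothing, because $E_a^\pm$ does not change when $a$ increases slightly.

**2.1** *Faces.*

2.1.1 Let $\mathfrak t$ be the real vector space spanned by the one-parameter subgroups of $T$, and put $e(\theta)=\exp(2\pi i\theta)\in T$. The hyperplanes $\mu(\theta)=m$, for $\mu\in\Psi$ and $m\in\mathbf Z$, divide $\mathfrak t$ into relatively open bounded polytopes. We call them *faces*, and write $\tau\le\sigma$ when $\tau\subset\bar\sigma$.

The fixed locus $U^\sigma$ and the centralizer $G_\sigma$ of $e(\theta)$ depend only on the face $\sigma$ containing $\theta$. The directions of $\sigma$ define a subtorus $T_\sigma$ of dimension $\dim\sigma$, which acts trivially on $U^\sigma$.

2.1.2 Let $\tau\le\sigma$. Choose rational points $\theta_0\in\tau$ and $\theta\in\sigma$, and an integral positive multiple $\lambda$ of $\theta-\theta_0$. Put $U^{\tau\sigma}=(U^\tau)^{\lambda,+}$. In a chart, this set is defined by the vanishing of all coordinates except those whose weight $\mu$ satisfies
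$$\mu(\theta_0)\in\mathbf Z\quad\text{and}\quad\mu(\theta)\ge\mu(\theta_0).$$
So it does not depend on the choices, and it is an affine space bundle over $(U^\tau)^\lambda=U^\sigma$. Pullback to $U^{\tau\sigma}$ followed by the Gysin map gives a map $h_{\tau\sigma}$ from $\mathcal H_T(U^\sigma)$ to $\mathcal H_T(U^\tau)$, up to a shift on each component.

For $\upsilon\le\tau\le\sigma$, the description by coordinates shows that $U^{\upsilon\sigma}$ is the preimage of $U^{\tau\sigma}$ under $U^{\upsilon\tau}\to U^\tau$. Smooth base change gives
$$h_{\upsilon\tau}h_{\tau\sigma}=h_{\upsilon\sigma}.$$

**2.2** *The complex.*

2.2.1 Let $Z$ be a component of $U^\sigma$ and let $\theta\in\sigma$. Write $\alpha(\theta,Z)\ge0$ for the age of $e(\theta)$ on $T_xU$, where $x\in Z$. Put
$$s(\sigma,Z)=\begin{cases}\alpha(\theta,Z)-\chi(\theta)-N&\text{in the canonical case,}\\ \lceil\alpha(\theta,Z)-a\rceil-N&\text{in the crepant case.}\end{cases}$$

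**2.2.2 Lemma.** *The number $s(\sigma,Z)$ is an integer independent of $\theta$. If $\tau\le\sigma$ and $Z'$ is the component of $U^\tau$ containing $Z$, then $s(\sigma,Z)-s(\tau,Z')$ is the codimension along $Z$ of $U^{\tau\sigma}$ in $U^\tau$.*

*Proof.* The stabilizer of $x\in Z$ in $T$ acts on $T_xU$ through characters $\mu_i\in\Psi\cup\{0\}$. Thus $\alpha=\sum\{\mu_i(\theta)\}$, where the braces denote fractional parts, and $\alpha-\sum\mu_i(\theta)$ is a constant integer on $\sigma$. In the canonical case $\sum\mu_i$ agrees with $\chi$ on the stabilizer. In the crepant case it vanishes on $T_\sigma$. This gives the first assertion.

Let $\theta$ tend to $\theta_0\in\tau$. Then $\{\mu_i(\theta)\}$ tends to $\{\mu_i(\theta_0)\}$, unless $\mu_i(\theta_0)\in\mathbf Z$ and $\mu_i(\theta)<\mu_i(\theta_0)$. In that case the limit is larger by $1$. These exceptional $\mu_i$ are exactly the normal weights of $U^{\tau\sigma}$ in $U^\tau$. ∎

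2.2.3 Define
$$\mathcal C_\sigma=\bigoplus_Z\mathcal H_T(Z)\langle s(\sigma,Z)\rangle .$$
This module is pure by 1.3.2, and $h_{\tau\sigma}:\mathcal C_\sigma\to\mathcal C_\tau$ preserves degrees by 2.2.2.

Let $\Lambda$ be the group generated by $W$ and the integral translations in $\ker\chi$. It acts on the faces with finite stabilizers and preserves $\chi$. There are finitely many orbits of faces in any region where $\chi$ is bounded. The group $\Lambda$ also acts on the system $(\mathcal C_\sigma,h_{\tau\sigma})$, with $W$ acting through the normalizer of $T$ and translations acting as the identity.

Form the chain complex
$$\mathcal K_i=\Big(\bigoplus_{\dim\sigma=i}\mathcal C_\sigma\otimes\operatorname{or}(\sigma)\otimes\varepsilon\Big)_\Lambda .$$
Here $\operatorname{or}(\sigma)$ is the orientation line, and the differential is the cellular boundary with coefficients $h_{\tau\sigma}$. Each orbit of faces contributes a direct summand of one $\mathcal C_\sigma$. We shall only use subquotients of $\mathcal K$ to which finitely many orbits contribute in each degree $k$. Chern classes of $G$-vector bundles on $U$ act on all these complexes.

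**2.3** *Local complexes.* Call a face $\tau$ *horizontal* if $\chi$ is constant on it. For such $\tau$, consider the faces $\sigma$ for which $\bar\tau$ is exactly the locus where $\chi|_{\bar\sigma}$ is maximal. Their orbits span a subquotient $\mathcal K^+_\tau$ of $\mathcal K$. Define $\mathcal K_\tau^-$ in the same way, using the minimum.

For a sector $\nu$ put $\mathcal H(\nu)=\big(H^k(Rf_{\nu*}\mathbf Q)\big)_k$.

**2.3.1 Proposition.** *If $\dim\tau>0$, then $\mathcal K_\tau^\pm$ is exact. If $\tau=\{\theta\}$, its homology is concentrated in homological degree zero, and*
$$H_0(\mathcal K^\pm_\tau)=\bigoplus_\nu\mathcal H(\nu)\langle m\rangle .$$
*The sum is over the sectors of $\mathcal X^\pm$ belonging to the conjugacy class of $e(\theta)$. In the canonical case $m=\operatorname{age}\nu-\chi(\theta)$, and in the crepant case $m=\lceil\operatorname{age}\nu-a\rceil$.*

*Proof.* We treat the sign $+$. The faces $\sigma\ge\tau$ correspond to the cones of a complete fan of pointed cones in $\mathfrak t$ modulo the directions of $\tau$. The faces occurring in $\mathcal K_\tau^+$ correspond to the closed cones on which $\chi$ is negative away from the origin.

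Let $j:O\to U^\tau$ be the inclusion of the $T$-semistable set for $\chi$. On $U^\tau$ consider the cellular cochain complex of these faces:
$$0\to j_!\mathbf Q\to\mathbf Q_{U^\tau}\to\bigoplus_{\dim\sigma=\dim\tau+1}\mathbf Q_{U^{\tau\sigma}}\to\bigoplus_{\dim\sigma=\dim\tau+2}\mathbf Q_{U^{\tau\sigma}}\to\cdots .\tag{3}$$

We claim that (3) is exact. For $x\in U^\tau$, let $C_x$ be the convex cone on which the weights of all nonzero coordinates of $x$ are nonnegative. It is a union of cones of the fan, and $x\in U^{\tau\sigma}$ exactly when the cone of $\sigma$ lies in $C_x$.

If $x\in O$, then $\chi\ge0$ on $C_x$, and only the first two terms of (3) have nonzero stalks. Otherwise $C_x\cap\{\chi=-1\}$ is a nonempty convex polyhedron subdivided into pointed polyhedra. The stalk of (3) is then the augmented cochain complex of its bounded cells. An unbounded pointed polyhedron deformation retracts to its boundary, so the union of the bounded cells is contractible. This proves the claim.

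Apply $\Phi$ to (3), one component $Z$ of $U^\tau$ at a time. By 1.3.2 and 1.2.3(ii) the result is exact. By 2.1.2 its maps are the maps $h$. So, before coinvariants are taken, our complex is a resolution of
$$\bigoplus_Z\mathcal H_T(Z_T^+)\langle s(\tau,Z)\rangle,$$
placed in homological degree $\dim\tau$.

Taking coinvariants of a finite group is exact. The stabilizer of $\tau$ in $\Lambda$ contains the Weyl group of $G_\tau$, acting by affine reflections that fix $\tau$ pointwise. By 1.3.3, its coinvariants give
$$\bigoplus_Z\mathcal H_{G_\tau}(Z^+)\langle s(\tau,Z)+N_{G_\tau}\rangle .$$

If $\dim\tau>0$, every $Z^+$ is empty, because $T_\tau$ fixes $Z$.

If $\tau=\{\theta\}$, its stabilizer in $\Lambda$ is isomorphic to the stabilizer of $e(\theta)$ in $W$. For our group $G$ this is exactly the Weyl group of $G_\tau$. The nonempty stacks $[Z^+/G_\tau]$ are the sectors belonging to $e(\theta)$. The age of $e(\theta)$ on $\operatorname{Lie}G$ is $N-N_{G_\tau}$, so
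$$\operatorname{age}\nu=\alpha(\theta,Z)-N+N_{G_\tau}.$$
This gives the stated shifts. ∎

2.3.2 Two points of $\mathfrak t$ lie in one $\Lambda$-orbit exactly when their exponentials are conjugate and their values of $\chi$ agree. Every point whose exponential belongs to a sector is a vertex. Hence each sector $\nu$ occurs in 2.3.1 exactly once for each value of $\chi(\theta)$ in a certain coset of $\mathbf Z$. In the canonical case this means that each pair $(\nu,m)$ with $m\in\mathbf Z$ occurs exactly once.

## §3. Variation of quotients

Let $\mathcal E_a^\pm$ be the graded module formed by the cohomology objects of $E_a^\pm$, and put
$$\Delta_a=[\mathcal E_a^+]-[\mathcal E_a^-].$$

**3.1** *The exact sequence of a wall.*

**3.1.1 Proposition.** *For a crepant wall datum, $\Delta_a=0$.*

*Proof.* Translation by the generator of the factor $\mathbf C^*$ commutes with $\Lambda$, raises $\chi$ by $1$, and preserves the modules $\mathcal C_\sigma$. Consider the $\Lambda$-orbits of faces with $\max_{\bar\sigma}\chi\in(0,1]$, and those with $\min_{\bar\sigma}\chi\in(0,1]$. These are two finite sets of representatives for this translation, so their contributions to $\mathcal K$ have the same Euler characteristic. By 2.3.1 and 2.3.2, these Euler characteristics are $[\mathcal E_a^+]$ and $[\mathcal E_a^-]$. ∎

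**3.1.2 Proposition.** *For a canonical wall datum there is an exact sequence*
$$0\to\mathcal D\to\mathcal M^+\to\mathcal M^-\to0$$
*of pure graded modules with the following properties. All maps and filtrations are compatible with Chern classes.*

*(i) $\mathcal M^\pm$ has a filtration, finite in each degree, whose subquotients are the $\mathcal H(\nu)\langle m\rangle$, each occurring once. Here $\nu$ runs over the sectors of $\mathcal X^\pm$ and $m\ge\lceil\operatorname{age}\nu-a\rceil$.*

*(ii) $\mathcal D$ has a finite resolution $\cdots\to\mathcal Q_2\to\mathcal Q_1\to\mathcal D\to0$, where $\mathcal Q_i$ is a finite sum of direct summands of modules $\mathcal C_\sigma$ with $\dim\sigma=i$.*

*In particular,*
$$\Delta_a=(1-\mathbb L)[\mathcal D].\tag{4}$$

*Proof.* No vertex lies on the level $\chi=a$. Let $\mathcal K^+$ be the subcomplex of $\mathcal K$ spanned by the faces lying below this level. Let $\mathcal K^-$ be the quotient of $\mathcal K$ by the subcomplex of faces lying above it. Since $s\ge-\chi(\theta)-N$, finitely many orbits contribute to either complex in each degree $k$. There is an exact sequence
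$$0\to\mathcal K^+\to\mathcal K^-\to\mathcal Q\to0,$$
where $\mathcal Q$ is spanned by the faces crossing the level. In particular $\mathcal Q_0=0$.

Filter $\mathcal K^+$ first by $\max_{\bar\sigma}\chi$, and then by the dimension of the face where the maximum is attained. The differential respects this filtration. The subquotients are the $\mathcal K_\tau^+$, for the orbits of horizontal faces with $\chi(\tau)<a$. Similarly, filter $\mathcal K^-$ by $-\min_{\bar\sigma}\chi$ and then by the dimension of the lowest face. The subquotients are the $\mathcal K_\tau^-$ for the same $\tau$.

By 2.3.1, both complexes have homology only in degree zero. Put $\mathcal M^\pm=H_0(\mathcal K^\pm)$. The condition $\chi(\theta)<a$ reads $m>\operatorname{age}\nu-a$, so (i) follows from 2.3.2.

The long exact sequence shows that $\mathcal Q$ has homology only in degree one. With $\mathcal D=H_1(\mathcal Q)$ we obtain the short exact sequence and (ii). Finally, (i) gives $(1-\mathbb L)[\mathcal M^\pm]=[\mathcal E_a^\pm]$, which proves (4). ∎

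**3.2** *Non-zero-divisors.* In this subsection the wall datum is canonical.

**3.2.1 Lemma.** *If $d$ is admissible, then $(1+\mathbb L+\dots+\mathbb L^{d-1})\Delta_a\ge0$.*

*Proof.* By (4), it suffices to find for each $k$ an injection $\mathcal D^k\to\mathcal D^{k+2d}(d)$.

Choose polynomials $r_1,\dots,r_t$ of degree $d$ in Chern classes with the following property. For each of the finitely many pairs $(\sigma,Z)$ occurring in $\mathcal Q$, their restrictions at a point of $Z$ vanish simultaneously only at the origin of $\operatorname{Lie}T_\sigma$. Write $H^j(r;-)$ for Koszul cohomology with respect to these classes.

Apply (1) to $T_1=T_\sigma$, and filter $\mathcal H_T(Z)$ by the degree in the first factor. This filtration is finite in each total degree. On its subquotients the $r_l$ act through their restrictions to $H^*(BT_\sigma)$. These restrictions generate an ideal of depth $\dim\sigma$. Hence
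$$H^j(r;\mathcal Q_i)=0\qquad\text{for }j<i.$$

Put $\mathcal Z_0=\mathcal D$ and $\mathcal Z_i=\ker(\mathcal Q_i\to\mathcal Z_{i-1})$. The vanishing above gives injections
$$H^0(r;\mathcal D)\subset H^1(r;\mathcal Z_1)\subset H^2(r;\mathcal Z_2)\subset\cdots .$$
The resolution is finite, so $H^0(r;\mathcal D)=0$.

Consider the graded $\mathbf Q[r_1,\dots,r_t]$-module $\bigoplus_{j\ge0}\operatorname{Hom}(\mathcal D^k,\mathcal D^{k+2dj}(dj))$ and its submodule generated by the identity of $\mathcal D^k$. No nonzero element is killed by all the $r_l$. So none of the finitely many associated primes of this submodule contains all the $r_l$, and a general rational linear combination $r$ is a non-zero-divisor on the submodule.

The same argument applies to the larger submodule generated by the finite-dimensional space $\operatorname{End}(\mathcal D^k)$; choose $r$ for that one. By semisimplicity, the kernel of $r$ on $\mathcal D^k$ is the image of a projector. This projector is killed by $r$, so it is zero. ∎

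**3.2.2 Lemma.** *If $|\operatorname{age}\nu-\operatorname{age}\nu^{-1}|\le1$ for all sectors of $\mathcal X^+$, then $\Delta_a\ge0$.*

*Proof.* For any sector put
$$n_\nu=\dim Y_\nu,\qquad m_\nu(a)=\lceil\operatorname{age}\nu-a\rceil,\qquad c_\nu(a)=n_\nu+2m_\nu(a).$$
Let $c'$ and $c''$ be the minimum and the maximum of $c_\nu(a)$ over the sectors of $\mathcal X^+$. If there are no such sectors, then $\mathcal D=0$ and there is nothing to prove.

By 1.3.1 and relative hard Lefschetz, $u=c_1(M)$ is injective on $\mathcal H(\nu)^j$ for $j<n_\nu$. By 3.1.2(i), $u$ is therefore injective on $(\mathcal M^+)^{k-2}$, and so on $\mathcal D^{k-2}$, whenever $k\le c'+1$. By (4),
$$\Delta_a^k\ge0\qquad\text{for }k\le c'+1.\tag{5}$$

The sectors $\nu$ and $\nu^{-1}$ have the same coarse space, and their ages add up to $n-n_\nu$. Since $a$ is irrational,
$$m_{\nu^{-1}}(1-a)=n-n_\nu-m_\nu(a),\qquad c_{\nu^{-1}}(1-a)=2n-c_\nu(a).$$
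Hard Lefschetz on each sector of either side now gives $(\mathcal E_a^\pm)^k\cong(\mathcal E^\pm_{1-a})^{2n-k}(n-k)$. Applying (5) with $1-a$ in place of $a$, we obtain
$$\Delta_a^k\ge0\qquad\text{for }k\ge c''-1.\tag{6}$$

Finally,
$$c_\nu(a)=n+(\operatorname{age}\nu-\operatorname{age}\nu^{-1})+2\big(m_\nu(a)-\operatorname{age}\nu\big).$$
The second term lies in $[-1,1]$, and the third lies in the open interval $(-2a,2-2a)$. So the integer $c''-c'$ is at most $3$, and (5) and (6) together cover all $k$. ∎

**3.3** *The variation theorem.*

**3.3.1 Theorem.** *Let $\Sigma_0\subset S$ be the image of the points of $U$ with infinite stabilizer. Parts (i) and (ii) of 0.2.4 hold for every canonical wall datum. For a crepant wall datum, $E_a^+\cong E_a^-$.*

*Proof.* The complexes $E_a^\pm$ are pure. By 1.2.1(a), an inequality between the classes of two pure complexes makes one a direct summand of the other. So the crepant case follows from 3.1.1, and the splitting in (i) follows from 3.2.1.

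Over $S\setminus\Sigma_0$ no nontrivial $\lambda$ has a limit. Hence $U^+=U^-$ there, and the complement $R$ is supported on $\Sigma_0$.

For (ii), remove from $S$ the closed images of the sectors of $\mathcal X^+$ that do not meet $\Sigma_0$. On the remaining open neighbourhood of $\Sigma_0$ we have $\Delta_a\ge0$ by 3.2.2. Outside $\Sigma_0$ we have $\Delta_a=0$. Hence $\Delta_a\ge0$ on $S$. ∎

By Lemma 1.1.3, this proves the Variation Theorem 0.2.4.

3.3.2 *Proof of Corollary 0.2.5.* Take hypercohomology in 0.2.4 and count the classes of type $(d,d+k)$. A class of type $(p',p'+k)$ on $Y_\nu$ contributes exactly when
$$1\le\lceil p'+\operatorname{age}\nu-a\rceil\le d,$$
and then it contributes once. This condition says $a<p'+\operatorname{age}\nu\le a+d$.

In the free case, $Rf^-_*\mathbf Q$ is a summand of $E_0^-$, which is a summand of $E_0^+=Rf_*^+\mathbf Q$. ∎

3.3.3 *Proof of Corollary 0.2.6.* Shrink $S$ around $y$ so that the action on $U^+$ is free. By 3.3.1,
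$$Rf_*^+\mathbf Q\cong Rf_*^-\mathbf Q\oplus R'$$
with $R'$ supported on $\Sigma_0$. By proper base change, $e_i$ is the dimension of the $i$-th cohomology of the stalk $R'_y$, so $e_i\ge0$. The dimension of a projective variety is half its top nonzero cohomological degree. This proves (i).

Near a general point of a component of codimension $c$, the complex $R'$ is a sum of shifted local systems on that component. Stalk degree $i$ then corresponds to perverse degree $i+n-c$. By relative hard Lefschetz for $f^+$ and $f^-$, the perverse cohomology of $R'$ is symmetric about degree $n$. This gives $e_i=e_{2c-i}$. ∎

**3.3.4 Corollary.** *Return to the original action on $X$, and assume that all walls are proper. Let $d$ be the least common multiple of the fundamental degrees of $G$. If $l$ and $l+tK_X$, with $t>0$, both lie in chambers, then the inequalities of 0.2.5 hold with $\mathcal X^+$ the quotient at $l$ and $\mathcal X^-$ the quotient at $l+tK_X$. If $-K_X$ lies in a chamber, its quotient maximizes all these sums among the chambers.*

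*Proof.* The $G$-ample cone is convex and has finitely many cells. After a small translation, the segment from $l$ to $l+tK_X$ meets only chambers and cells of codimension one, and it crosses the latter transversally. Apply 0.2.5 at each crossing. For the last assertion, note that $l-tK_X$ lies in the chamber of $-K_X$ when $t$ is large. ∎

**3.4** *Examples and remarks.* Each example below is a representation $V$. It occurs in the projective variety $\mathbf P(V\oplus\mathbf C)$, on the wall of $\mathcal O(1)$.

3.4.1 *Example.* Let $GL_2$ act on $V=(\mathbf C^2)^m\oplus(\mathbf C^2\otimes\det^{-2})$, with $m\ge3$, and write points as $(v_1,\dots,v_m,w)$. Then $\det V=\det^{m-3}$. The $SL_2$-invariants are generated by the $v_i\wedge v_j$, of weight $\det$, and the $v_i\wedge w$, of weight $\det^{-1}$.

The set $U^+$ is where some $v_i\wedge v_j\neq0$, and $U^-$ is where some $v_i\wedge w\ne0$. The action on both is free. The set $\Sigma_0$ is the vertex, of codimension $2m-2$, and the two fibres over it are $Gr(2,m)$ and $\mathbf P^{m-1}$. Thus
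$$d_++d_-+1=3m-4\ne2m-2 .$$
For $m=3$ this is the Mukai flop; for larger $m$ compare [LX]. For $m=4$, the even Betti numbers of the fibres are $1,1,2,1,1$ and $1,1,1,1$. So $e_4=e_8=1$ and all other $e_i$ vanish, as 0.2.6 requires with $c=6$.

3.4.2 *Example.* Let $\mathbf C^*$ act with weights $(3,-1,-1)$. Then $\mathcal X^+=[\mathbf C^2/\mu_3]$, and $X^-$ is the minimal resolution of its coarse space. The ordinary second Betti number increases, so the twisted sectors cannot be omitted.

With weights $(1,1,1,-2)$, the variety $X^+$ is the total space of $\mathcal O_{\mathbf P^2}(-2)$, and $\mathcal X^-=[\mathbf C^3/\mu_2]$. The orbifold classes have $p=0,1,2$ on the first side and $p=0,\tfrac32$ on the second. The inequality of 0.2.5 fails on every interval of length less than one centred at $\tfrac32$. So length one is optimal.

3.4.3 *Remark.* We expect 0.2.4 to hold with $d=1$ for every wall and all finite stabilizers. We have proved this when the wall is crepant, when $1$ is admissible, and when the ages on $\mathcal X^+$ satisfy the condition in (ii). In the remaining case we obtain admissible lengths, together with length one in the perverse degrees covered by (5) and (6). The degrees between these two ranges are left open.
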